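\documentclass[12pt,pra,aps,amssymb,amsfonts,amsmath,tightenlines]{revtex4}

\newcommand{\re}{{\rm e}}
\newcommand{\ri}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Exact uncertainty bounds for mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The least uncertainty in estimating the parameter of a unitary family of density matrices is determined exactly, for any state and any Hamiltonian, both for the variance and for the skew information of the second kind. The least variance is a quarter of the quantum Fisher information of an operator-valued energy distribution, and no measurement has a smaller worst-case error. Higher-order bounds are obtained that dominate those of Belfield and Brody at every order, and converge to the exact value if the energy has an exponential moment. The earlier series can fall short by an arbitrarily large factor. For many copies of the state, the rescaled optimum is shown to decrease to the first-order bound.
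\end{abstract}

\maketitle

\noindent \textbf{1. Introduction} \\

A quantum system with a known Hamiltonian can be used as a clock, and the energy-time uncertainty relation tells us how well such a clock can be read. If the initial state is $\rho$, then the state at time $t$ is $\rho_t=U_t\rho U_t^\dagger$, where $U_t=\re^{-\ri Ht}$ and $\hbar=1$. We estimate $t$ by measuring an operator $T$ conjugate to $H$, with an accuracy limited by $\Delta T\,\Delta H\geq\frac12$. The Hamiltonian does not determine $T$, however, since we may add to $T$ an observable that commutes with $H$. Any bound that is independent of the estimator is thus a bound on the minimum over these choices, and the best such bound is the minimum itself.

For pure states the situation is well understood. Brody and Hughston \cite{BH} found a series of corrections to the Heisenberg relation in terms of the central moments of the energy. Holevo \cite{Hol83,Hol03} showed that the least variance of a covariant estimate is
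\begin{equation}
\tfrac14 I(\mu),\qquad I(\mu)=\int\frac{\mu'(E)^2}{\mu(E)}\,\rd E, \label{eq:holevo}
\end{equation}
where $\mu$ is the probability density of the energy. He also showed that this optimum attains the Heisenberg bound in the limit of many copies, and remarked that estimation becomes much harder for mixed states \cite{Hol03}. The same Fisher information appears in Hall's exact uncertainty relation \cite{Hall}, which for mixed states is only an inequality.

For mixed states there are two familiar first-order bounds. One is the quantum Cram\'er-Rao inequality based on the symmetric logarithmic derivative \cite{Helstrom,BC}. The other is based on the square root $\xi=\sqrt\rho$ and involves the Wigner-Yanase skew information \cite{WY,Luo,Brody}. In the second approach the error is measured by the `skew information of the second kind' $\Delta T^2+\delta T^2$, where $\delta T^2=\tr(T\xi T\xi)-\langle T\rangle^2$. By projecting onto the odd derivatives of $\xi_t=\sqrt{\rho_t}$, Belfield and Brody \cite{BB} obtained a sequence of bounds $\Delta T^2+\delta T^2\geq b_n$, $n=1,3,5,\ldots$, beginning with
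\begin{equation}
b_1=\frac{1}{2S_2},\qquad b_3=\frac{1}{2S_2}\left(1+\frac{(S_4-3S_2^2)^2}{S_6S_2-S_4^2}\right),
\end{equation}
where the $S_{2m}$ are their skew moments. Related results were found independently by Magno \textit{et al.} \cite{Magno}. The even-order terms depend on $T$ and had to be discarded, so the series does not reveal how far it lies from the true minimum.

Subsequent work has dealt with general families of states. Gessner and Smerzi \cite{GS} developed quantum Bhattacharyya and Barankin hierarchies, and further bounds of this kind appear in \cite{Reichert}. Shi and Smerzi \cite{SS} bound a weighted variance over the parameter domain, with attainability under a compatibility condition. Liu \textit{et al.} \cite{Liu} obtain a second-order square-root bound that depends on the estimator. To our knowledge, the analogue of (\ref{eq:holevo}) for a general mixed state, with degenerate energies allowed, has not been found.

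Our aim here is to find it. We shall show that the least variance is obtained from (\ref{eq:holevo}) by replacing $\mu(E)$ with the operator $\xi\,\delta(H-E)\,\xi$, and $I$ with the quantum Fisher information. We also determine the least value of $\Delta T^2+\delta T^2$ (Theorem~1). The optimal measurement is unbiased for all $t$, so no variance bound valid for all unbiased estimators can exceed ours. We then construct a hierarchy of moment bounds that dominates $\{b_n\}$ and converges to the exact value (Theorem~2), and extend Holevo's many-copy theorem to mixed states (Theorem~3).

Several of the ingredients are known. The expression of the quantum Fisher information as a minimum over purifications goes back to Uhlmann and to Fujiwara and Imai \cite{Uhlmann,FI}. A related trade-off, between local time sensitivity and the information about energy held by an environment, is due to Faist \textit{et al.} \cite{Faist}. The averaging in Section~2 is the Hunt-Stein device. The monotonicity in Section~5 is proved by Hoeffding's decomposition \cite{Hoeffding}, as it is for the classical Fisher information and the Pitman estimator \cite{ABBN,Kagan}. \\

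\noindent \textbf{2. Time estimators and square-root density matrices} \\

Let $H$ be self-adjoint on a separable Hilbert space ${\cal K}$, with spectral measure $P$. Let $\{|a\rangle\}$ be an orthonormal eigenbasis of $\rho$, with eigenvalues $p_a\geq0$, and let $\xi$ be the positive square root of $\rho$. We write ${\cal K}_0$ for the closed span of the vectors $U_t\xi v$, with $t\in{\mathbb R}$ and $v\in{\cal K}$. The Hilbert-Schmidt operators on ${\cal K}$, Hermitian or not, form a real Hilbert space ${\cal H}$ with inner product $\langle Y,Z\rangle={\rm Re}\,\tr(Y^\dagger Z)$.

By a \textit{time operator} we mean a symmetric operator $T$, densely defined in a closed invariant subspace containing ${\cal K}_0$, whose domain is invariant under $U_t$ and for which
\[
TU_t=U_t(T+t),\qquad T\xi\in{\cal H}.
\]
This is the integrated form of $\ri[H,T]=1$ (see \cite{Werner,Arai}). We fix the origin of time by $\tr(\xi T\xi)=0$. Then $\Delta T^2=\|T\xi\|^2$ and $\delta T^2=\tr(T\xi T\xi)$ at all times. To treat the two measures of uncertainty together we set
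\begin{equation}
V_\kappa=\inf_T\,(\Delta T^2+\kappa\,\delta T^2),\qquad 0\leq\kappa\leq1,
\end{equation}
with $V_\kappa=\infty$ if there is no time operator. We shall also consider arbitrary measurements, that is, positive operator-valued measures $M$ on ${\mathbb R}$, whose mean square error is
\[
R_t(M)=\int(x-t)^2\,\tr\big(\rho_tM(\rd x)\big).
\]

The idea is to work with the vector $Z=T\xi$ in place of $T$. It belongs to the closed subspace ${\cal H}_0$ of those $Z\in{\cal H}$ that vanish on $\ker\xi$ and satisfy $Z^\dagger\xi=\xi Z$. In the eigenbasis of $\rho$, these conditions say that $Z_{ab}=T_{ab}\sqrt{p_b}$ for a Hermitian array $T_{ab}$, indexed by the pairs with $p_a+p_b>0$. Define $Q_\kappa(Z)=\|Z\|^2+\kappa\,{\rm Re}\,\tr Z^2$. For $Z\in{\cal H}_0$ and $\Psi\in{\cal H}$ we then have
\begin{gather}
Q_\kappa(Z)=\sum_{a,b}w_{ab}|T_{ab}|^2,\qquad w_{ab}=\tfrac12(p_a+p_b)+\kappa\sqrt{p_ap_b}, \label{eq:Q}\\
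\langle\Psi,Z\rangle=\tfrac12\sum_{a,b}\overline{T}_{ab}\,(\Psi\xi+\xi\Psi^\dagger)_{ab}. \label{eq:pair}
\end{gather}
In particular, $\|Z\|^2\leq Q_\kappa(Z)\leq2\|Z\|^2$ on ${\cal H}_0$. Conjugacy to $H$ becomes the linear equation
\begin{equation}
Z^\dagger U_t\xi-\xi U_tZ=t\,\xi U_t\xi\qquad(t\in{\mathbb R}). \label{eq:star}
\end{equation}
Let ${\cal S}$ be the closed affine space of its solutions in ${\cal H}_0$. The following shows that (\ref{eq:star}) is the only restriction on $Z$.

\vspace{0.2cm}
\noindent \textbf{Lemma}. We have
\[
V_\kappa=\min_{Z\in{\cal S}}Q_\kappa(Z),\qquad V_0=\inf_M\sup_tR_t(M).
\]
If ${\cal S}$ is nonempty, then $V_\kappa$ is attained by a time operator. Further, $R_t\equiv V_0$ for an unbiased measurement, and also for a covariant measurement on ${\cal K}_0$.
\vspace{0.2cm}

\noindent \textit{Proof}. If $T$ is a time operator, then $T\xi\in{\cal S}$ and $Q_\kappa(T\xi)=\Delta T^2+\kappa\,\delta T^2$. Conversely, if ${\cal S}$ is nonempty then $Q_\kappa$ has a unique minimiser $Z$ on it. Multiplying $Z$ on the left by the projection onto ${\cal K}_0$ preserves (\ref{eq:star}) and $\tr Z^2$, and does not increase the norm. Hence the range of $Z$ lies in ${\cal K}_0$. The number $c=\tr(\xi Z)$ is real, and $Z-c\xi\in{\cal S}$ lowers $Q_\kappa$ by $(1+\kappa)c^2$. Hence $c=0$. Now define
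\begin{equation}
T\,U_t\xi v=U_t(Z+t\xi)v \label{eq:T}
\end{equation}
and extend linearly. Equation (\ref{eq:star}) at time $t-s$ says that
\[
\big(U_s(Z+s\xi)\big)^\dagger U_t\xi=(U_s\xi)^\dagger U_t(Z+t\xi).
\]
Therefore, if a linear combination of vectors $U_t\xi v$ vanishes, its proposed image is orthogonal to ${\cal K}_0$ and so vanishes too. Thus $T$ is well defined, and by the same identity it is symmetric. It is a time operator with $T\xi=Z$.

Now take $\kappa=0$. The operator $T\oplus(-T)$ has equal deficiency indices, and hence a self-adjoint extension. Compressing the spectral measure of this extension to the first summand gives an unbiased measurement with $R_t=\|(T-t)U_t\xi\|^2=V_0$.

Next, let $M$ be any measurement with $R=\sup_tR_t(M)<\infty$. By Naimark's theorem it is the compression of the spectral measure of a self-adjoint operator $X$ on a larger space. Let $P_{\cal K}$ project that space onto ${\cal K}$, and put
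\[
Z_s=U_s^\dagger P_{\cal K}(X-s)U_s\xi .
\]
Then $\|Z_s\|^2\leq R$, and $Z_s$ is measurable in $s$, as one sees by truncating $X$. The symmetry of $X$ between the vectors $U_s\xi u$ and $U_{s+t}\xi v$ gives
\[
Z_s^\dagger U_t\xi-\xi U_tZ_{s+t}=t\,\xi U_t\xi .
\]
The average of $Z_s$ over $|s|\leq L$ therefore satisfies (\ref{eq:star}) up to an error of norm at most $|t|\sqrt R/L$. Any weak limit point as $L\to\infty$ lies in ${\cal S}$ and has squared norm at most $R$. Hence $V_0\leq R$.

Finally, for the optimal $M$, average $U_s^\dagger M(\,\cdot+s)U_s$ over $|s|\leq L$. These averages have $R_t\equiv V_0$. Regarded as positive maps on $C_0({\mathbb R})$, they have a weak limit point as $L\to\infty$. This limit is covariant, is normalised on ${\cal K}_0$ by Chebyshev's inequality, and has error at most $V_0$. Its error is constant by covariance, and so equals $V_0$. \hfill $\Box$
\vspace{0.1cm}

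A maximal symmetric extension of (\ref{eq:T}) has the same uncertainties, so requiring maximality, as in \cite{BB}, does not affect attainability. \\

\noindent \textbf{3. Derivation of the exact bound} \\

Since the minimiser has its range in ${\cal K}_0$, we assume in this section that ${\cal K}={\cal K}_0$. Consider the operator-valued measure
\[
\sigma(\rd E)=\xi P(\rd E)\xi,
\]
whose trace is the energy distribution $\mu$. If $\xi$ is viewed as a purification of $\rho$, then $\sigma$ is, up to transposition, the unnormalised state of the purifying system given the energy of the clock.

Call $\sigma$ \textit{regular} if it has a density $\sigma(E)$ that is the indefinite integral, on the whole real line, of a function $\sigma'(E)$ integrable in trace norm. Let $\{e_j\}$ be an orthonormal eigenbasis of $\sigma(E)$, with eigenvalues $\lambda_j$. The quantum Fisher information of $\sigma$ is
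\begin{equation}
J=\int\sum_{j,k}\frac{2\,|\sigma'_{jk}(E)|^2}{\lambda_j(E)+\lambda_k(E)}\,\rd E . \label{eq:J}
\end{equation}
We set $J=\infty$ if $\sigma$ is not regular. Throughout, $0/0=0$ and $x/0=\infty$ for $x>0$.

If $J<\infty$ then $\mu$ has a density. The same holds if there is some $Z\in{\cal S}$. Indeed, integrating (\ref{eq:star}) against the Fourier transform of a test function $f$ gives
\[
Z^\dagger f(H)\xi-\xi f(H)Z=\ri\,\xi f'(H)\xi .
\]
On taking the trace we get $|\int f'\rd\mu|\leq2\|Z\|\sup|f|$, so the derivative of $\mu$ is a finite measure. Thus, if $\mu$ has no density, both $J$ and $V_\kappa$ are infinite.

Suppose then that $\mu$ has a density. Because ${\cal K}={\cal K}_0$, the spectrum of $H$ is absolutely continuous, and we can write ${\cal K}=\int^\oplus{\cal K}_E\,\rd E$. An element $Y\in{\cal H}$ is a family of maps $Y(E):{\cal K}\to{\cal K}_E$ with $\|Y\|^2=\int\|Y(E)\|^2\rd E$, and $\sigma(E)=\xi(E)^\dagger\xi(E)$. For $\lambda_j>0$ write $\xi(E)e_j=\sqrt{\lambda_j}\,u_j$. Again because ${\cal K}={\cal K}_0$, the $u_j$ form an orthonormal basis of ${\cal K}_E$ for almost all $E$. Let $Y_{jk}=u_j^\dagger Y(E)e_k$, with $Y_{jk}=0$ if $\lambda_j=0$. In this frame we define a vector $G$, when $J<\infty$, and a map $\Pi$ by
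\begin{equation}
G_{jk}=\frac{\ri\sqrt{\lambda_j}\,\sigma'_{jk}}{\lambda_j+\lambda_k},\qquad
(\Pi Y)_{jk}=\frac{\lambda_kY_{jk}+\sqrt{\lambda_j\lambda_k}\,\overline{Y}_{kj}}{\lambda_j+\lambda_k}\qquad(\lambda_j>0). \label{eq:G}
\end{equation}
On the range of $\Pi$ we define $CY=\Pi(Y^\dagger)$. We can now state the main result.

\vspace{0.2cm}
\noindent \textbf{Theorem 1}. For every state and every Hamiltonian,
\begin{equation}
\min_T\Delta T^2=\min_M\sup_tR_t(M)=\tfrac14J . \label{eq:main}
\end{equation}
If $J<\infty$, an optimal time operator is given by (\ref{eq:T}) with $Z=G$. Further, $0\leq C\leq1$ and
\begin{equation}
V_\kappa=\tfrac14J+\kappa\,\tr G^2-\kappa^2\big\langle\Pi(G^\dagger),(1+\kappa C)^{-1}\Pi(G^\dagger)\big\rangle . \label{eq:skew}
\end{equation}
At $\kappa=1$ this is the least skew information of the second kind.
\vspace{0.2cm}

\noindent \textit{Proof}. The left side of (\ref{eq:star}) is the Fourier transform of the integrable function $Z(E)^\dagger\xi(E)-\xi(E)^\dagger Z(E)$, and the right side is $t$ times the transform of $\sigma(E)$. Hence (\ref{eq:star}) holds if and only if $\sigma$ is regular and this function equals $-\ri\sigma'(E)$ almost everywhere. In components,
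\begin{equation}
\sqrt{\lambda_j}\,Z_{jk}-\sqrt{\lambda_k}\,\overline{Z}_{kj}=\ri\,\sigma'_{jk}. \label{eq:fibre}
\end{equation}
Any $Z\in{\cal H}$ solving (\ref{eq:star}) lies in ${\cal H}_0$. For, the case $t=0$ gives $Z^\dagger\xi=\xi Z$, while $\xi v=0$ gives $\xi U_tZv=0$ for all $t$, and hence $Zv=0$.

Equation (\ref{eq:fibre}) couples only $Z_{jk}$ and $Z_{kj}$. By the Schwarz inequality,
\[
|Z_{jk}|^2+|Z_{kj}|^2\geq\frac{|\sigma'_{jk}|^2}{\lambda_j+\lambda_k}.
\]
Summing over $j,k$ and integrating, we find $\|Z\|^2\geq J/4$. Conversely, if $J<\infty$ then $G$ solves (\ref{eq:fibre}) and gives equality. It is measurable in $E$, since
\[
G(E)=\lim_{\epsilon\downarrow0}\ \ri\,\xi(E)\int_0^\infty\re^{-\epsilon r}\,\re^{-r\sigma(E)}\sigma'(E)\,\re^{-r\sigma(E)}\,\rd r .
\]
Together with the Lemma, this proves (\ref{eq:main}).

Let ${\cal N}\subset{\cal H}_0$ be the space of solutions of the homogeneous form of (\ref{eq:fibre}). For its elements the pair $(Z_{jk},\overline{Z}_{kj})$ is proportional to $(\sqrt{\lambda_k},\sqrt{\lambda_j})$, so $\Pi$ is the orthogonal projection onto ${\cal N}$. We have ${\cal S}=G+{\cal N}$, and $G\perp{\cal N}$ by minimality. For $Y\in{\cal N}$, therefore,
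\[
Q_\kappa(G+Y)=\tfrac14J+\kappa\,\tr G^2+2\kappa\langle\Pi(G^\dagger),Y\rangle+\langle Y,(1+\kappa C)Y\rangle .
\]
The operator $C$ is symmetric, and $\langle Y,CY\rangle=\tr Y^2$ lies between $0$ and $\|Y\|^2$ by (\ref{eq:Q}). The minimum is thus at $Y=-\kappa(1+\kappa C)^{-1}\Pi(G^\dagger)$, which gives (\ref{eq:skew}). \hfill $\Box$
\vspace{0.1cm}

For a pure state $\sigma$ is a scalar, and (\ref{eq:main}) reduces to (\ref{eq:holevo}). In general, the terms with $j=k$ in (\ref{eq:J}) already give $J\geq I(\mu)$. The excess $J-I(\mu)$ measures how quickly the normalised state of the purifying system changes with the energy. Note that (\ref{eq:main}) bounds the variance of a time operator at every $t$, but for a general measurement it bounds only the worst case over $t$. \\

\noindent \textbf{4. Higher-order moment bounds} \\

To evaluate $J$ we need the whole energy distribution. Let us now ask what can be deduced from finitely many moments. Suppose that $H^n\xi\in{\cal H}$. Differentiating (\ref{eq:star}) at $t=0$ gives
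\begin{equation}
Z^\dagger H^k\xi-(H^k\xi)^\dagger Z=\ri k\,\xi H^{k-1}\xi\qquad(k=1,\ldots,n). \label{eq:mom}
\end{equation}
These equations express the relations $\ri[H^k,T]=kH^{k-1}$ on which \cite{BB} relies. Let ${\cal S}_n$ be the set of their solutions in ${\cal H}_0$, and let $B_n(\kappa)$ be the minimum of $Q_\kappa$ over ${\cal S}_n$.

If we multiply (\ref{eq:mom}) by bounded Hermitian operators $X_k$ and take the trace, we obtain
\begin{equation}
\langle\Psi,Z\rangle=\tfrac12\sum_{k=1}^nk\,\tr(X_k\,\xi H^{k-1}\xi),\qquad\Psi=-\ri\sum_{k=0}^nH^k\xi X_k. \label{eq:trial}
\end{equation}
The term $k=0$ contributes nothing, because $Z\in{\cal H}_0$. Thus the component of $T\xi$ along each such $\Psi$ is independent of $T$, whether the powers of $H$ are even or odd. The odd derivatives of $\xi_t$ are only special vectors of this form.

\vspace{0.2cm}
\noindent \textbf{Theorem 2}. Suppose that the energy moments involved are finite.

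(i) We have $B_1(\kappa)\leq B_2(\kappa)\leq\cdots\leq V_\kappa$, and
\begin{equation}
B_n(\kappa)=\sup_{Y_1,\ldots,Y_n}\frac{\big(\sum_kk\,\tr(H^{k-1}Y_k)\big)^2}{\sum_{a,b}|D_{ab}|^2/w_{ab}},\qquad D=-\ri\sum_{k=1}^n[H^k,Y_k]. \label{eq:Bn}
\end{equation}
Here each $Y_k$ is Hermitian and is supported on finitely many $|a\rangle$ with $p_a>0$.

(ii) For every odd $n$ we have $B_n(1)\geq b_n$.

(iii) If $\tr(\rho\,\re^{\epsilon|H|})<\infty$ for some $\epsilon>0$, then $B_n(\kappa)\to V_\kappa$.
\vspace{0.2cm}

\noindent \textit{Proof}. (i) The inequalities follow from ${\cal S}\subset{\cal S}_{n+1}\subset{\cal S}_n$. Put $Y_k=\xi X_k\xi$ and $X_0=0$ in (\ref{eq:trial}). Then $\Psi\xi+\xi\Psi^\dagger=D$, so by (\ref{eq:pair})
\[
\sum_{a,b}\overline{T}_{ab}D_{ab}=\sum_kk\,\tr(H^{k-1}Y_k).
\]
As the $Y_k$ vary, these equations give all the matrix elements of (\ref{eq:mom}). In the Hilbert space $({\cal H}_0,Q_\kappa)$, the left side is the inner product of $Z$ with the vector whose array is $D_{ab}/w_{ab}$. The squared norm of that vector is the denominator of (\ref{eq:Bn}). The Schwarz inequality shows that $B_n(\kappa)$ is at least the supremum. If the supremum is finite, the Riesz representation theorem supplies a solution whose squared norm equals it.

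(ii) The probability measure $\tr\big(P(\rd E)\xi P(\rd E')\xi\big)$ is symmetric, with both marginals equal to $\mu$. Let $\nu$ be the resulting distribution of $E-E'$. Its even moments are the skew moments $S_{2m}$. For a real odd polynomial $q$ of degree at most $n$, put
\[
\Psi_q=-\ri\,q({\rm ad}_H)\,\xi,\qquad{\rm ad}_HY=[H,Y].
\]
These vectors are Hermitian, satisfy $\|\Psi_q\|^2=\int q^2\rd\nu$, and make up the span of the odd derivatives of $\xi_t$ at $t=0$ up to order $n$.

Writing $q(E-E')=\sum_kE^kx_k(E')$, we see that $\Psi_q$ has the form (\ref{eq:trial}) with $X_k=x_k(H)$. Such unbounded coefficients are admissible by spectral truncation and dominated convergence, since $\mu$ has $2n$ finite moments. Hence, for $Z\in{\cal S}_n$,
\[
\langle\Psi_q,Z+Z^\dagger\rangle=2\langle\Psi_q,Z\rangle=\int q'\,\rd\nu .
\]
The Gram-Schmidt sum $b_n$ of \cite{BB} is half the squared norm of the projection of $T\xi+(T\xi)^\dagger$ onto the span of the $\Psi_q$. That is,
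\begin{equation}
b_n=\frac12\sup_q\frac{(\int q'\,\rd\nu)^2}{\int q^2\,\rd\nu}. \label{eq:bn}
\end{equation}
Since $Q_1(Z)=\frac12\|Z+Z^\dagger\|^2$, the Schwarz inequality gives $Q_1(Z)\geq b_n$ on ${\cal S}_n$.

(iii) We may assume that $B=\lim B_n(\kappa)$ is finite. The minimisers are then bounded, and a weak limit point $Z$ lies in every ${\cal S}_n$ and has $Q_\kappa(Z)\leq B$. The matrix elements of the two sides of (\ref{eq:star}) are analytic in the strip $|{\rm Im}\,t|<\epsilon/2$, and their derivatives of all orders agree at $t=0$. Hence $Z\in{\cal S}$ and $V_\kappa\leq B$. \hfill $\Box$
\vspace{0.1cm}

For a state of rank $r$, formula (\ref{eq:Bn}) is a Rayleigh quotient in $nr^2$ real variables. It involves only the $p_a$ and the elements $\langle a|H^m|b\rangle$ on the support of $\rho$, with $m\leq2n$. For a pure state it becomes
\[
B_n(\kappa)=\frac14\sup_{\deg q\leq n}\frac{\langle q'(H)\rangle^2}{{\rm Var}\,q(H)},
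\]
which is the classical moment bound for $I(\mu)/4$ \cite{Jarrett}. Taking $q$ odd in $H-\langle H\rangle$ shows that it is at least the bound of \cite{BH}.

The choice $n=1$, $X_1=1$ in (\ref{eq:trial}) gives
\begin{equation}
B_1(\kappa)\geq\frac1{F_\kappa},\qquad F_\kappa=\sum_{a,b}\frac{|\dot\rho_{ab}|^2}{w_{ab}},\qquad\dot\rho=-\ri[H,\rho]. \label{eq:F}
\end{equation}
Here $F_0$ is the usual quantum Fisher information of $\rho_t$, while $F_1=1/b_1$ is four times the Wigner-Yanase skew information. The hierarchy therefore contains both first-order bounds.

An example shows how large the gain can be. Let $H$ be multiplication by $E$ on $L^2[0,\pi]\otimes{\mathbb C}^2$, and let $\rho$ be the equal mixture of the states
\[
\psi_\pm(E)=\sqrt{\mu(E)}\,\re^{\mp\ri\tau E}v_\pm,\qquad\mu(E)=\tfrac2\pi\sin^2E .
\]
Here $\tau\geq2$ is an integer, and $v_\pm$ are unit vectors with overlap $c\in(0,1)$. This clock is either fast or slow by $\tau$, and a spin keeps an imperfect record of which. The states $\psi_\pm$ are orthogonal, and in the basis that they form
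\[
\sigma(E)=\frac{\mu(E)}2\begin{pmatrix}1&c\,\re^{2\ri\tau E}\\ c\,\re^{-2\ri\tau E}&1\end{pmatrix}.
\]
The eigenvalues are $\mu(1\pm c)/2$. In the eigenbasis, $\sigma'$ has diagonal elements $\mu'(1\pm c)/2$ and off-diagonal elements of modulus $\mu\tau c$. Since $I(\mu)=4$, Theorem~1 gives
\begin{equation}
V_0=1+\tau^2c^2 .
\end{equation}

On the other hand, $\nu$ has density $gh$, where $g$ is the convolution of $\mu$ with its reflection and $h(\omega)=1+c^2\cos2\tau\omega$. Integrating by parts in (\ref{eq:bn}) gives $b_n\leq I(\nu)/2$. Stam's inequality $I(f_1*f_2)^{-1}\geq I(f_1)^{-1}+I(f_2)^{-1}$ \cite{Stam} gives $I(g)\leq2$. Now choose $c^2=1/\tau$. Then $\frac12\leq h\leq\frac32$ and $|h'|\leq2$, so
\[
I(\nu)\leq2\int\frac{h\,g'^2}{g}+2\int\frac{g\,h'^2}{h}\leq6+16 .
\]
Because $F_0\geq F_1$, we conclude that for every odd $n$
\begin{equation}
\frac1{F_0}\leq b_n\leq11,\qquad\mbox{whereas}\qquad V_1\geq V_0=1+\tau .
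\end{equation}
Thus the quantum Cram\'er-Rao bound, the bound $I(\mu)/4=1$, and the entire series of \cite{BB} all miss the optimum by an arbitrarily large factor. Since $H$ is bounded, the $B_n(\kappa)$ converge to it. \\

\noindent \textbf{5. Uncertainty bounds for many copies} \\

It remains to see what becomes of the corrections when the clock consists of $N$ independent copies of the system. Let $V^{(N)}_\kappa$ and ${\cal S}^{(N)}$ refer to the state $\rho^{\otimes N}$ and the group $U_t^{\otimes N}$.

\vspace{0.2cm}
\noindent \textbf{Theorem 3}. Suppose that $H\xi\in{\cal H}$, and that $V_\kappa^{(m)}<\infty$ for some $m$. Then $NV^{(N)}_\kappa$ is nonincreasing in $N$ and converges to $1/F_\kappa$.
\vspace{0.2cm}

\noindent \textit{Proof}. Split each factor of the $m$-copy Hilbert-Schmidt space as ${\mathbb C}\xi\oplus\xi^\perp$, using the complex inner product. Then $Z=\sum_IZ_I$, where $I$ is the set of factors lying in $\xi^\perp$. The adjoint respects this splitting, so $Q_\kappa(Z)=\sum_IQ_\kappa(Z_I)$, with nonnegative terms. Write $Z_{\{i\}}=\xi\otimes\cdots\otimes\zeta_i\otimes\cdots\otimes\xi$ and put $\zeta(Z)=\sum_i\zeta_i$.

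Given $Z\in{\cal S}^{(m)}$, we can remove $Z_\emptyset$ and symmetrise over the copies without leaving ${\cal S}^{(m)}$ or changing $\zeta(Z)$. The minimiser already has this form, by uniqueness. For such a $Z$ let $q_k=\sum_{|I|=k}Q_\kappa(Z_I)$, so that $mq_1=Q_\kappa(\zeta(Z))$. For $N\geq m$, the symmetrisation $\tilde Z$ of $Z\otimes\xi^{\otimes(N-m)}$ lies in ${\cal S}^{(N)}$ and has $\zeta(\tilde Z)=\zeta(Z)$. Counting subsets gives
\[
Q_\kappa(\tilde Z)=\sum_{k=1}^m\binom mk\binom Nk^{-1}q_k .
\]
Hence $Q_\kappa(\zeta(Z))\leq NQ_\kappa(\tilde Z)\leq mQ_\kappa(Z)$, and the middle term tends to the first as $N\to\infty$. This proves monotonicity, and shows that
\begin{equation}
\lim_{N\to\infty}NV_\kappa^{(N)}=\inf_{\zeta\in{\cal A}}Q_\kappa(\zeta),\qquad{\cal A}=\bigcup_m\zeta({\cal S}^{(m)}). \label{eq:lim}
\end{equation}
The union is increasing, so ${\cal A}$ is affine.

The quantity $F_\kappa$ is additive over copies, because $w_{ab}$ is homogeneous and $\dot\rho_{aa}=0$. By monotonicity we may therefore treat a block of copies as one system, and assume that $V_\kappa^{(1)}<\infty$. The spectrum on ${\cal K}_0$ is then absolutely continuous. Enlarging ${\cal K}_0$, we may take ${\cal K}=L^2({\mathbb R})\otimes\ell^2$, with $H$ acting as multiplication by $E$.

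Take the partial traces of (\ref{eq:star}) at $t=0$, and use (\ref{eq:trial}) with $n=1$ and $X_1=1$. We find that ${\cal A}$ is contained in the affine space
\[
{\cal L}=\big\{\zeta\in{\cal H}_0:\ \tr(\xi\zeta)=0,\ \langle-\ri H\xi,\zeta\rangle=\tfrac12\big\}.
\]
By (\ref{eq:Q}) and (\ref{eq:pair}), the minimum of $Q_\kappa$ on ${\cal L}$ is $1/F_\kappa$, attained at the array $\dot\rho_{ab}/(F_\kappa w_{ab})$. It thus suffices to show that ${\cal A}$ is dense in ${\cal L}$.

Let $Y\in{\cal H}_0$, with $\tr(\xi Y)=0$, be orthogonal to all differences of elements of ${\cal A}$. Put $\eta=Y\xi+\xi Y^\dagger$. If $A$ is bounded and Hermitian and commutes with $U_t^{\otimes m}$, then adding $A\xi^{\otimes m}$ preserves ${\cal S}^{(m)}$. Hence $\langle Y,\zeta(A\xi^{\otimes m})\rangle=0$, which reads
\begin{equation}
\tr\Big(A\sum_{i=1}^m\rho\otimes\cdots\otimes\eta\otimes\cdots\otimes\rho\Big)=0, \label{eq:inv}
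\end{equation}
with $\eta$ in the $i$-th place. By linearity, $A$ need not be Hermitian.

Say that a bounded operator $K$ has frequency $\omega$ if $U_t^\dagger KU_t=\re^{\ri\omega t}K$. A tensor product of such operators is admissible in (\ref{eq:inv}) whenever the frequencies sum to zero. The energy shift $(W_\omega\psi)(E)=\psi(E-\omega)$ has frequency $\omega$, and
\[
\phi(\omega)=\tr(W_\omega\eta)/\tr(W_\omega\rho)
\]
is defined and continuous near zero. Applying (\ref{eq:inv}) to three shifts gives
\[
\phi(\omega_1)+\phi(\omega_2)+\phi(-\omega_1-\omega_2)=0,
\]
so $\phi(\omega)=\ri\gamma\omega$ near zero for some constant $\gamma$. Now let $K$ have any frequency $\omega$, and take $A=K\otimes W_{-\omega/k}^{\otimes k}$ with $k$ large. Then (\ref{eq:inv}) gives
\[
\tr(K\eta)=\ri\gamma\omega\,\tr(K\rho)=\gamma\,\tr(K\dot\rho).
\]
Among these $K$ are the products of the Weyl operators $W_\omega U_t$ with bounded operators on $\ell^2$, which separate trace-class operators. Hence $\eta=\gamma\dot\rho$. By (\ref{eq:pair}), $\langle Y,\zeta\rangle$ is then constant on ${\cal L}$, which proves the density. \hfill $\Box$
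\vspace{0.1cm}

For a pure state this is Holevo's limit theorem \cite{Hol03}, and its classical counterpart is the asymptotic efficiency of the Pitman estimator \cite{PS}. At $\kappa=0$ it says that the quantum Cram\'er-Rao bound is approached monotonically by unbiased measurements that need no prior localisation of $t$. At $\kappa=1$ it identifies the Wigner-Yanase bound as the exact many-copy limit for the skew information of the second kind.

To conclude, the optimal time estimator for a mixed state solves a linear equation in the space of Hilbert-Schmidt operators, and this equation can be solved separately at each energy. The solution gives attained bounds for the variance and for the skew information of the second kind, which therefore cannot be improved. Truncating the equation gives higher-order corrections that dominate the skew-moment series and, given an exponential moment, recover the exact value. The argument is specific to a single parameter. With several parameters the estimators would also have to be jointly measurable, and we have not addressed that problem.

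\begin{thebibliography}{99}
\bibitem{BH} D.~C.~Brody and L.~P.~Hughston, Phys. Rev. Lett. \textbf{77}, 2851 (1996); Phys. Lett. A \textbf{236}, 257 (1997).
\bibitem{Hol83} A.~S.~Holevo, Lect. Notes Math. \textbf{1021}, 243 (1983).
\bibitem{Hol03} A.~S.~Holevo, Asymptotic estimation of shift parameter of a quantum state, arXiv:quant-ph/0307225.
\bibitem{Hall} M.~J.~W.~Hall, Phys. Rev. A \textbf{64}, 052103 (2001).
\bibitem{Helstrom} C.~W.~Helstrom, \textit{Quantum Detection and Estimation Theory} (Academic Press, 1976).
\bibitem{BC} S.~L.~Braunstein and C.~M.~Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{WY} E.~P.~Wigner and M.~M.~Yanase, Proc. Natl. Acad. Sci. USA \textbf{49}, 910 (1963).
\bibitem{Luo} S.~Luo, Phys. Rev. Lett. \textbf{91}, 180403 (2003).
\bibitem{Brody} D.~C.~Brody, Information geometry of density matrices and state estimation, arXiv:1009.1115.
\bibitem{BB} A.~J.~Belfield and D.~C.~Brody, Higher-order uncertainty bounds for mixed states, arXiv:2012.02965.
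\bibitem{Magno} G.~F.~Magno, C.~H.~Grossi, G.~Adesso and D.~O.~Soares-Pinto, Information geometric approach to mixed state quantum estimation, arXiv:2012.03080.
\bibitem{GS} M.~Gessner and A.~Smerzi, Phys. Rev. Lett. \textbf{130}, 260801 (2023).
\bibitem{Reichert} M.~Reichert, J.~Navarro, G.~Adesso, M.~Gessner and M.~Sanz, Quantum Barankin bounds beyond local unbiasedness, arXiv:2609.10157.
\bibitem{SS} H.-L.~Shi and A.~Smerzi, Global bounds beyond local quantum metrology, arXiv:2605.28374.
\bibitem{Liu} X.-Z.~Liu \textit{et al.}, Enhancing quantum metrology with high-order Fisher information and experiments, arXiv:2606.27633.
\bibitem{Uhlmann} A.~Uhlmann, Rep. Math. Phys. \textbf{24}, 229 (1986).
\bibitem{FI} A.~Fujiwara and H.~Imai, J. Phys. A \textbf{41}, 255304 (2008).
\bibitem{Faist} P.~Faist, M.~P.~Woods, V.~V.~Albert, J.~M.~Renes, J.~Eisert and J.~Preskill, Time-energy uncertainty relation for noisy quantum metrology, arXiv:2207.13707.
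\bibitem{Hoeffding} W.~Hoeffding, Ann. Math. Statist. \textbf{19}, 293 (1948).
\bibitem{ABBN} S.~Artstein, K.~Ball, F.~Barthe and A.~Naor, J. Amer. Math. Soc. \textbf{17}, 975 (2004).
\bibitem{Kagan} A.~M.~Kagan, T.~Yu, A.~Barron and M.~Madiman, Contribution to the theory of Pitman estimators, arXiv:1302.3238.
\bibitem{Werner} R.~Werner, J. Funct. Anal. \textbf{92}, 166 (1990).
\bibitem{Arai} A.~Arai, Rev. Math. Phys. \textbf{17}, 1071 (2005).
\bibitem{Jarrett} R.~G.~Jarrett, Biometrika \textbf{71}, 101 (1984).
\bibitem{Stam} A.~J.~Stam, Inform. Control \textbf{2}, 101 (1959).
\bibitem{PS} S.~C.~Port and C.~J.~Stone, Ann. Statist. \textbf{2}, 225 (1974).
\end{thebibliography}

\end{document}
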